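\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ai}{\alpha_{\rm int}}
\newcommand{\bi}{\beta_{\rm int}}

\begin{document}
\title[The fundamental limit of the hyperpolarizability]{The fundamental limit of the first hyperpolarizability is one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the static first hyperpolarizability of a system of electrons with a given spectral gap. We prove that the optimal bound for its intrinsic value, over all particle numbers, dimensions, interactions and static electromagnetic fields, equals the optimal bound for one electron on the line. This establishes the conjectured universality of that limit, whose value has been computed numerically as $0.709$.
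\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\R^n$ be an open set, and consider $N$ electrons in $\mathcal O$ with the Hamiltonian
\begin{equation}\label{eq:H}
H=\frac1{2m_e}\sum_{j=1}^N\big(-i\hbar\nabla_j+e\mathbf A(\mathbf r_j)\big)^2+V(\mathbf r_1,\dots,\mathbf r_N).
\end{equation}
The magnetic potential $\mathbf A\in L^2_{\rm loc}$ is real. The function $V\in L^1_{\rm loc}$ takes values in the Hermitian matrices on the spin space and contains the external potential and all interactions. We assume that its negative part is form bounded by the kinetic energy with relative bound less than one, and we define $H$ by closing its form on $C_0^\infty$. If $V$ is permutation invariant, $H$ may be restricted to antisymmetric or to symmetric wave functions. We assume that the bottom $E_0$ of the spectrum is a simple eigenvalue, with normalized eigenfunction $\psi$, at distance $E_{10}>0$ from the rest of the spectrum.\smallskip

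A weak static electric field of strength $F$ induces a dipole moment whose component along the field has the formal expansion $\alpha(H)F+\beta(H)F^2+\cdots$. The coefficients are the \emph{polarizability} and the \emph{first hyperpolarizability},
$$
\alpha(H)=2(\mathsf d\psi|R\,\mathsf d\psi),\qquad \beta(H)=3(R\,\mathsf d\psi|\mathsf d\,R\,\mathsf d\psi).
$$
Here $\mathsf d$ is the corresponding component of the dipole operator minus its expectation in $\psi$, and $R$ is the inverse of $H-E_0$ on $\psi^\perp$. Both are well defined by Lemma~\ref{lem:trunc} below. The quantity $\beta(H)$ measures the off-resonant second order optical response of a molecule, and it is a basic question in nonlinear optics how large it can be. The question is usually posed for the scale invariant, or \emph{intrinsic}, values
$$
\ai(H)=\frac{m_eE_{10}^2}{e^2\hbar^2N}\,\alpha(H),\qquad
\bi(H)=3^{-1/4}\Big(\frac{\sqrt{m_e}}{e\hbar}\Big)^3\frac{E_{10}^{7/2}}{N^{3/2}}\,\beta(H).
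$$

\subsection{The optimal bound}
A \emph{line Hamiltonian} is an operator \eqref{eq:H} for one spinless particle on $\R$, with $\mathbf A=0$ and with a smooth potential that tends to $+\infty$ at infinity. Set
$$
\beta_*=\sup\{\bi(H): H\text{ is a line Hamiltonian}\}.
$$
Our main result says that this constant is universal.

\begin{Theorem}\label{thm:1}
The constant $\beta_*$ is finite, and every Hamiltonian \eqref{eq:H} satisfying the assumptions above obeys
$$
|\bi(H)|\le\beta_*,
$$
for all $N$, $n$, $\mathcal O$, $\mathbf A$ and $V$ and for every direction of the field.
\end{Theorem}

The bound is optimal by the definition of $\beta_*$. It also holds for every component of the hyperpolarizability tensor, since a symmetric trilinear form on a Euclidean space attains its norm on the diagonal \cite{Banach}. Numerical optimization gives $\beta_*\approx0.709$ \cite{ZKW,ALWP}. We do not certify this decimal value, and the proof does not use it.

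\subsection{Prescribed polarizability}
One always has $0\le\ai\le1$. If $\ai$ is not small, the comparison can be made without changing the linear response.

\begin{Theorem}\label{thm:2}
Let $H$ be as in Theorem~\ref{thm:1} and suppose that $\ai(H)>1/4$. Then there are line Hamiltonians $H_k$ such that
$$
\lim_{k\to\infty}\ai(H_k)=\ai(H),\qquad \liminf_{k\to\infty}\bi(H_k)\ge|\bi(H)|.
$$
\end{Theorem}

The problem goes back to Kuzyk \cite{K}, who obtained $|\bi|\le1$ from the Thomas--Reiche--Kuhn sum rules under the ansatz that only three states contribute. Truncated sum rules with more states lead to divergences \cite{SK}. Numerical optimization of one-dimensional potentials stops near $0.709$ \cite{ZKW,ZSWK,ALWP}. No larger value was found for planar arrangements of nuclei \cite{ZSWK}, with electromagnetic fields \cite{WK1}, for two interacting electrons \cite{WK2}, or for many free electrons \cite{BLPA}. This led to the conjecture that the one-dimensional value bounds all Hamiltonians \eqref{eq:H}; see the review \cite{KPS}. The closest earlier work is that of Lytel, Mossman, Crowell and Kuzyk \cite{LMCK}, who reached this conclusion by Monte Carlo sampling of truncated sum rules, followed by extrapolation. We know of no earlier proof, even for one electron in the plane.\smallskip

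We write $\beta(H)$ in terms of the solution $\chi$ of the linearized equation, as in \cite{DL}, and test the spectral gap on $f\psi+g\chi$, where $f$ and $g$ are functions of the dipole coordinate. The freedom to add a multiple of $\psi$ to $\chi$ supplies the required orthogonality. This reduces the problem to a pointwise inequality for $f$ and $g$, in the spirit of the sufficient conditions of optimal control \cite{Kr}. We construct $f$ and $g$ from the Euler--Lagrange equations of the one-dimensional problem. The main difficulty is that the pointwise inequality is not one of these equations. We obtain it by the method of continuity.\smallskip

Section~\ref{sec:prelim} contains elementary estimates and a class of one-dimensional models. The integral inequality is proved in Section~\ref{sec:ineq}, and the case of small polarizability in Section~\ref{sec:partI}. The Euler--Lagrange equations are studied in Section~\ref{sec:ext} and solved in Section~\ref{sec:constr}. Section~\ref{sec:partII} finishes the proofs. A compactness result is deferred to the appendix.

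\section{Preliminaries}\label{sec:prelim}

\subsection{Normalization}
We measure energy from $E_0$ in units of $E_{10}$, and length in units of $\hbar/\sqrt{2m_eE_{10}}$. Then $\mathsf d$ is a positive multiple of a Cartesian coordinate $x$ on $\R^{nN}$. If $H\chi=x\psi$ and $\chi\perp\psi$, then
$$
\ai=\alpha:=(\chi|x\psi),\qquad \bi=(3/4)^{3/4}B,\quad B:=(\chi|x\chi).
$$
We put $B_*=(4/3)^{3/4}\beta_*$. From now on $(\cdot|\cdot)$ and $\hh(\cdot,\cdot)$ are the \emph{real parts} of the inner product and of the form of $H$, while $\perp$ means complex orthogonality. We write $\hh(\Phi)=\hh(\Phi,\Phi)$. Thus $\hh(\psi,\cdot)=0$ and
\begin{equation}\label{eq:gap}
\|\Phi\|^2\le\hh(\Phi),\qquad \Phi\perp\psi.
\end{equation}
Let $\partial$ be the covariant derivative in the direction of $x$. For real $C^1$ functions $F,G$ of $x$, bounded together with their derivatives, the product rule gives
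\begin{equation}\label{eq:prod}
\begin{aligned}
\hh(F\Psi_1,G\Psi_2)&=\hh(\Psi_1,FG\Psi_2)+(F'\Psi_1|G'\Psi_2)\\
&\quad+(F'G\Psi_1|\partial\Psi_2)-(\partial\Psi_1|F'G\Psi_2).
\end{aligned}
\end{equation}
In particular, $\hh(F\Psi)=\hh(\Psi,F^2\Psi)+\|F'\Psi\|^2$.

\subsection{Technical estimates}
A \emph{bounded dipole} is a function $X=T(x)$, where $T\in C^1(\R)$ is real and bounded, $|T'|\le1$ and $(\psi|X\psi)=0$. We define its $\chi$, $\alpha$ and $B$ as above, with $X$ in place of $x$, and we put $\sigma=\|X\psi\|$ and $\omega=\|\chi\|$.

\begin{Lemma}\label{lem:basic}
For a bounded dipole,
\begin{equation}\label{eq:moments}
\alpha^2\le\omega^2\le\alpha\le\sigma^2\le\sqrt\alpha\le\sup|T'|\le1.
\end{equation}
Moreover, $\|X\chi-\alpha\psi\|\le3$ and $|B|\le3$. If $\alpha\le1/4$, then $|B|<0.71$.
\end{Lemma}

\begin{proof}
We have $\hh(\chi)=\alpha$, $\hh(\chi,X\psi)=\sigma^2$ and $\hh(X\psi)\le\sup|T'|^2$. Hence \eqref{eq:moments} follows from \eqref{eq:gap} and the Cauchy--Schwarz inequality.

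Let $y=\|X\chi-\alpha\psi\|$. Since $\|X^2\psi-\sigma^2\psi\|^2\le\hh(X^2\psi)\le4\sigma^2$, we get
$$
y^2\le\hh(X\chi)\le\omega^2+(X\chi|X^2\psi)\le\omega^2+\alpha\sigma^2+2\sigma y.
$$
So $y\le\sigma+\sqrt{(1+\alpha)\sigma^2+\omega^2}\le3$, and $|B|\le\omega y$. Applying \eqref{eq:gap} to $X\psi-4\chi$ gives $9\sigma^2+16\omega^2\le1+24\alpha$. For $\alpha\le1/4$ this implies $\sigma\omega\le7/24$, and therefore
$$
|B|\le\tfrac7{24}+\sqrt{\tfrac54\big(\tfrac7{24}\big)^2+\tfrac1{16}}<0.71 .\qedhere
$$
\end{proof}

\begin{Lemma}\label{lem:trunc}
The functions $x\psi$ and $x\chi$ are square integrable. There are bounded dipoles whose coefficients satisfy $\alpha_k<1$, $\alpha_k\to\alpha$ and $B_k\to B$.
\end{Lemma}

\begin{proof}
Choose any origin for $x$, and let $X_k=(k-1)\tanh(x/k)-c_k$, where $c_k$ is such that $(\psi|X_k\psi)=0$. By \eqref{eq:moments}, $\alpha_k<1$ and $\|X_k\psi\|\le1$. The latter bound forces $c_k$ to be bounded, so $x\psi\in L^2$ by Fatou's lemma. After centering $x$, dominated convergence gives $X_k\psi\to x\psi$, and hence $\chi_k\to\chi$, in $L^2$. The sequence $X_k\chi_k$ is bounded in $L^2$, so it converges weakly to $x\chi$. The lemma follows.
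\end{proof}

\subsection{Strings}
Let $\mu$ be a probability measure of mean zero on a compact interval. Suppose that it has a positive continuous density $\rho$ in the interior; atoms at the endpoints are allowed. We write $\av F=\int F\,d\mu$ and
$$
w(x)=-\int_{t\le x}t\,d\mu(t),\qquad \tau=w/\rho.
$$
We call $\mu$ a \emph{string} if $\tau$ extends continuously by zero to the endpoints and
\begin{equation}\label{eq:poinc}
\Var_\mu F\le\int F'^2\rho\,dx,\qquad F\in C^1.
\end{equation}
The function $\tau$ is the Stein kernel of $\mu$ \cite{St}, that is, $\av{xF}=\av{\tau F'}$. Let $u$ be a primitive of $\tau$ and let $\bar u=\av u$. Take $\hh(F)=\int F'^2\rho\,dx$ in $L^2(\mu)$, with $\psi=1$, $X=x$ and $\chi=u-\bar u$. Then the proof of Lemma~\ref{lem:basic} applies to strings, with
$$
\alpha=\av{xu}=\av{\tau^2}=\int w\,du,\qquad B=\av{x(u-\bar u)^2},\qquad\omega^2=\Var_\mu u.
$$

\begin{Lemma}\label{lem:smooth}
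Let $\mu$ be a string with $B\ge0$. There are line Hamiltonians $H_k$ with $\liminf\bi(H_k)\ge(3/4)^{3/4}B$. In particular, $B\le B_*$. If equality holds in \eqref{eq:poinc} for a nonconstant function whose derivative vanishes at the endpoints, then also $\ai(H_k)\to\alpha$.
\end{Lemma}

\begin{proof}
Let $\mathsf X$ have law $\mu$, let $\mathsf G$ be an independent standard Gaussian, and let $\rho_\eta$ be the density of $\mathsf X_\eta=\mathsf X+\eta\mathsf G$. The potential $V_\eta=(\sqrt{\rho_\eta})''/\sqrt{\rho_\eta}$ is smooth and grows quadratically, and $\sqrt{\rho_\eta}$ is the ground state of $-d^2/dx^2+V_\eta$. Poincar\'e constants are subadditive under convolution \cite{BU}, so the gap $\lambda_\eta$ is at least $(1+\eta^2)^{-1}$.

The Stein kernel of $\mathsf X_\eta$ is $\tau_\eta=\mathbb E[\tau(\mathsf X)+\eta^2\,|\,\mathsf X_\eta]$. It is uniformly bounded, and it tends to $\tau$ inside the interval as $\eta\to0$. Thus suitable primitives satisfy $u_\eta(\mathsf X_\eta)\to u(\mathsf X)$ in every $L^p$, $p<\infty$. Hence $\alpha_\eta\to\alpha$ and $B_\eta\to B$. The intrinsic values are $\lambda_\eta^2\alpha_\eta$ and $(3/4)^{3/4}\lambda_\eta^{7/2}B_\eta$, which proves the first claim. For the last one, extend the given function by constants and use it as a test function to get $\lambda_\eta\to1$.
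\end{proof}

\section{An integral inequality}\label{sec:ineq}

\begin{Proposition}\label{prop:cert}
Let $a,b\in\R$, and let $f,g,K\in C^1([-L,L])$ be real functions with $g>0$ and $K'=gf'$. Suppose that
\begin{equation}\label{eq:cert}
(f'+yg')^2\le(f+yg)^2+2ay+b-x(2K+g^2y+y^2)
\end{equation}
for all $|x|\le L$ and $y\in\R$. Then every bounded dipole with $|X|\le L$, and every string supported in $[-L,L]$, satisfies
$$
B+2c(\alpha-a)\le b,\qquad c=-\frac{(\psi|f(X)\psi+g(X)\chi)}{(\psi|g(X)\psi)}.
$$
In particular, $B\le b$ if $\alpha=a$.
\end{Proposition}

\begin{proof}
We write $f$ for $f(X)$, and similarly for the other functions. Since $g>0$, there is $\gamma\in\C$ such that $\widetilde\chi=\chi+\gamma\psi$ satisfies $\Phi:=f\psi+g\widetilde\chi\perp\psi$. We have $\operatorname{Re}\gamma=c$ and $H\widetilde\chi=X\psi$.

Apply \eqref{eq:prod} to $\psi,\widetilde\chi$, once with the pair $f,g$ and once with the pair $K,1$, and subtract. The terms containing $\partial$ cancel because $K'=gf'$, and we obtain
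$$
\hh(f\psi,g\widetilde\chi)=(T'f'\psi|T'g'\widetilde\chi)+(K\psi|X\psi).
$$
Adding the diagonal terms and using $|T'|\le1$, we get
$$
\|\Phi\|^2\le\hh(\Phi)\le\|f'\psi+g'\widetilde\chi\|^2+2(\psi|XK\psi)+(\psi|Xg^2\widetilde\chi).
$$
Condition \eqref{eq:cert} says that a real symmetric $2\times2$ matrix is nonnegative. Applying this matrix pointwise to $(\psi,\widetilde\chi)$ bounds the right-hand side by
$$
\|\Phi\|^2+2ac+b-(\widetilde\chi|X\widetilde\chi).
$$
Finally, $(\widetilde\chi|X\widetilde\chi)=B+2c\alpha$. The same calculation applies to a string.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}: Part I}\label{sec:partI}

Lemmas~\ref{lem:basic} and~\ref{lem:trunc} give $B_*\le3$. Replacing $x$ by $-x$ changes the sign of $B$. By Lemma~\ref{lem:trunc}, it therefore suffices to prove $B\le B_*$ for bounded dipoles with $\alpha<1$.

Consider the density $3(1-t)^2$ on $[0,1]$, whose mean is $1/4$. Its spectral gap is the first positive radial Neumann eigenvalue of the unit ball in $\R^3$. This equals $j^2$, where $j>4.49$ is the first positive root of $\tan j=j$. In the variable $t$ we have
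$$
\tau=\frac{t(1-t)}4,\qquad u-\bar u=\frac{t^2}8-\frac{t^3}{12}-\frac1{120},\qquad 2\av{(u-\bar u)\tau^2}=\frac1{50400}.
$$
Hence the law of $x=j(t-1/4)$ is a string with $B=j^7/50400>0.72$. By Lemma~\ref{lem:smooth}, $B_*>0.72$. Lemma~\ref{lem:basic} now gives $B<B_*$ whenever $\alpha\le1/4$. It remains to treat $1/4<\alpha<1$.

\section{Extremals and their properties}\label{sec:ext}

\subsection{The boundary value problem}
Fix $\epsilon\in[0,1]$ and put $W(y)=\frac12\epsilon y^2+\frac12(1-\epsilon)y$. The system below arises formally when one maximizes $\epsilon B+(1-\epsilon)\alpha$ over strings on $[-L,L]$, although we do not use this fact. The unknowns are a constant $a$ and functions $x,u,h,Z,m,\nu,P$ of a variable $s$. We abbreviate
\begin{gather*}
r=\sqrt{m^2-2\nu},\qquad \tau=P/r,\qquad Z_u=\nu+W'(u),\\
D=xm-h,\qquad D_1=x\nu-xW'(u)+a.
\end{gather*}
The equations are
\begin{equation}\label{eq:ode}
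\begin{gathered}
\dot x=P,\qquad \dot u=P\tau,\qquad \dot h=m\dot u,\qquad \dot Z=Z_u\dot u,\\
\dot m=rD,\qquad \dot\nu=rD_1,\qquad \dot P=-Z+\tau(hm+a-xZ_u).
\end{gathered}
\end{equation}
They imply that $\dot r=mD-D_1$ and that, for some constant $b$,
\begin{equation}\label{eq:first}
P^2=h^2+2au+b-2xZ.
\end{equation}
Where $P>0$ we may use $x$ as the variable, and a prime denotes $d/dx$. Thus $u'=\tau$. Let $w>0$ solve $\dot w=-xrw$, and put $\rho=w/\tau$. Differentiation gives
\begin{equation}\label{eq:flux}
\begin{gathered}
w'=-x\rho,\qquad (mw)'=-h\rho,\qquad (\nu w)'=-(xW'(u)-a)\rho,\\
(Prw)'=-Z\rho,\qquad (Dw)'=mw(1-\tau).
\end{gathered}
\end{equation}

\noindent{\bf Definition.} An \emph{extremal} on $[-L,L]$ is a solution of \eqref{eq:ode} on an interval $[0,S]$, with $m,r>0$ on $[0,S]$ and $P>0$ on $(0,S)$, such that
\begin{equation}\label{eq:bc}
x_\pm=\pm L,\qquad P_\pm=D_\pm=(D_1)_\pm=0,\qquad Z_-<0<Z_+.
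\end{equation}
The subscripts $-$ and $+$ denote the values at $s=0$ and $s=S$.\medskip

At the endpoints of an extremal $P$ has simple zeros in $s$, while $D$ and $D_1$ vanish to second order. Hence $u,h,Z,m,\nu,r$ are $C^1$ functions of $x\in[-L,L]$, with derivatives vanishing at $\pm L$. Define
$$
\mu=\rho\,dx+L^{-1}(w_-\delta_{-L}+w_+\delta_L),\qquad v=Z-W(u),
$$
and normalize $w$ so that $\mu$ has mass one. By \eqref{eq:flux} and \eqref{eq:bc}, for all $\phi\in C^1$,
\begin{equation}\label{eq:weak}
\av{u'\phi'}=\av{x\phi},\qquad \av{h'\phi'}=\av{h\phi},\qquad \av{v'\phi'}=\av{(xW'(u)-a)\phi}.
\end{equation}
Note also that $P^2=h'^2-2u'v'$.

\begin{Lemma}\label{lem:string}
The measure $\mu$ is a string, and equality holds in \eqref{eq:poinc} exactly on the span of $1$ and $h$. Moreover, $a=\epsilon\alpha$ and $b=\epsilon B+(1-\epsilon)\alpha$.
\end{Lemma}

\begin{proof}
Taking $\phi=1$ in \eqref{eq:weak} gives $\av x=\av h=0$ and $a=\epsilon\alpha$. Since $h'>0$ in the interior, we can use the Cauchy--Schwarz inequality in the standard way (compare \cite{CW}):
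\begin{align*}
\Var_\mu F&=\iint_{t<t'}(F(t')-F(t))^2\,d\mu\,d\mu\\
&\le\iint_{t<t'}(h(t')-h(t))\int_t^{t'}\frac{F'^2}{h'}\,dx\,d\mu\,d\mu
=\int\frac{F'^2}{h'}\,mw\,dx=\int F'^2\rho\,dx.
\end{align*}
Equality means that $F'/h'$ is constant. Finally, averaging \eqref{eq:first} and using \eqref{eq:weak} gives $b=2\av{xW(u)}-2a\bar u=\epsilon B+(1-\epsilon)\alpha$.
\end{proof}

\subsection{The test functions}
Given an extremal, we define
$$
g=m+r,\qquad f=h-gu,\qquad K=v-\tfrac12g^2u,\qquad E=g^2-\epsilon x-g'^2,
$$
and the following polynomials in $y$:
$$
p=f'+yg',\qquad z=K+\tfrac12g^2y+W(y),\qquad q=(f+yg)^2+2ay+b-2xz.
$$
We have $\nu=gm-g^2/2=g^2/2-gr$. It follows that $f'+ug'=-P$ and $K'=gf'$. Hence
\begin{equation}\label{eq:qx}
z_x=gp,\qquad q_x=2(f+yg-xg)p-2z.
\end{equation}
At $y=u$ we have $z=Z$, $q=P^2$ and $q_y=2M$, where
\begin{equation}\label{eq:M}
M:=gh+a-x\big(\tfrac12g^2+W'(u)\big)=D_1-gD=-Pg'.
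\end{equation}
Thus $q$ and $p^2$ agree to first order at $y=u$, and
\begin{equation}\label{eq:square}
q-p^2=E\,(y-u)^2.
\end{equation}
For $\epsilon=1$, condition \eqref{eq:cert} is therefore equivalent to $E\ge0$.

We call an extremal \emph{positive} if $E>0$ on $[-L,L]$. Since $M$ and $P$ are smooth in $s$ and $P$ has simple zeros, $E$ depends continuously on the extremal, uniformly in $s/S$.

\subsection{Estimates for $\epsilon=1$}
In this subsection $\epsilon=1$, so that $a=\alpha$, $b=B$ and $Z_u=\nu+u$. We write $t^\pm=\max(\pm t,0)$.

\begin{Lemma}\label{lem:convex}
Every extremal has the following properties.
\begin{enumerate}
\item[(a)] $D_1\ge0$. Hence $\nu$ is nondecreasing, $Z-u^2/2$ is a convex function of $u$, and $Z$ vanishes at exactly one value $u=u_*$.
\item[(b)] $z(x,u(t))\le Z(t)$ for $t\le x$.
\item[(c)] $|x|Pr\le\max_{[-L,x]}(-Z)$ for $x<0$.
\item[(d)] $\av{P^2}+L|\av Z|\le\av{xZ}=\frac32B+2\alpha\bar u\le5+2\bar u^+$.
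\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:flux} and \eqref{eq:bc},
$$
w(x)D_1(x)=\int_{t\le x}\big[xt(u(x)-u(t))+\alpha(x-t)\big]\,d\mu(t).
$$
If $x\le0$, the integrand is nonnegative. If $x\ge0$, it is nonpositive for $t>x$, and its integral over $[-L,L]$ is zero. This proves (a).

The two sides of (b) agree at $t=x$. Their derivatives with respect to $u(t)$ differ by $g(x)^2/2-\nu(t)>0$, which proves (b).

Part (c) follows from $Prw=-\int_{-L}^xZ\rho\,dt$ and $w(x)\ge|x|\,\mu([-L,x])$.

By \eqref{eq:flux}, $\int Z\rho\,dx=0$ and $\int xZ\rho\,dx=\av{P^2}$. Adding the atoms, where $xZ>0$, gives the first inequality in (d). Finally, \eqref{eq:weak} gives $\av{xv}=\av{(xu-\alpha)u}=B+\alpha\bar u$, while $\av{xu^2}=B+2\alpha\bar u$.
\end{proof}

\begin{Lemma}\label{lem:theta}
There are absolute constants $\eta>0$ and $L_0>1$ such that every extremal with $L\ge L_0$ and $\alpha\ge1/4$ satisfies
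$$
\Theta:=B+2\alpha u_*\ge\frac{\eta}{1+\max|Z_u|}.
$$
\end{Lemma}

\begin{proof}
We may assume that $\Theta\le\eta\le1/256$, so that $u_*\le8$. Put $t=u_*-\bar u$ and $\varphi=Z-\frac12(u-u_*)^2$, and let $\gamma>0$ be the value of $Z_u$ at $u_*$. The function $\varphi$ is convex in $u$, has the sign of $u-u_*$, and satisfies $\varphi\ge\gamma(u-u_*)$. Averaging this inequality and using Lemma~\ref{lem:convex}(d), we find
$$
\gamma t\ge\tfrac12(\omega^2+t^2)-(21+2|t|)/L\ge1/64
$$
for large $L$, because $\omega^2\ge1/16$. Thus $t>0$ and $|\av Z|\le21/L$. The identity in Lemma~\ref{lem:convex}(d) also gives
\begin{equation}\label{eq:theta}
\Theta=\av{x\varphi}+\alpha t.
\end{equation}
If $\av{x\varphi}\ge0$, then $\Theta\ge1/(256\gamma)$ and we are done. We show that $\av{x\varphi}<0$ is impossible. Put $d=\bar u-u_-$ and $w_0=w(0)=\av{x^\pm}$.

If $Z$ vanished at a point $x\le0$, we would have $x\varphi\ge x\varphi^+$. Since $\varphi^+$ is nondecreasing, this would give $\av{x\varphi}\ge0$. So $\varphi\le0$ for $x\le0$, and
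$$
0>\av{x\varphi}\ge\gamma\av{x^+(u-u_*)}.
$$
Therefore
\begin{equation}\label{eq:F1}
\alpha\le\av{x^+(u-u_-)}<w_0(t+d).
\end{equation}

Next let $\lambda=(\omega^2-d^2-2td-2\av Z)/(2d)$. Since $Z_-<0$, the value of the convex function $\varphi+\lambda u$ at $u_-$ is less than its mean. So this function crosses its mean once, from below, and $\av{x(\varphi+\lambda u)}\ge0$. By \eqref{eq:theta}, $\Theta\ge\alpha(t-\lambda)$, which gives
$$
4td+d^2\le\alpha+42/L+8\eta d.
$$
For small $\eta$ and large $L$ we conclude that $d\le2$ and $4td+d^2\le1.01\alpha$. Together with \eqref{eq:F1}, this yields
$$
d^2\le1.01\alpha,\qquad d(4\alpha/w_0-3d)\le1.01\alpha.
$$
Now $w_0^2\le\sigma^2/4\le\sqrt\alpha/4\le\alpha/2$. Hence the concave function $d\mapsto d(4\alpha/w_0-3d)$ exceeds $1.01\alpha$ both at $0.29w_0$ and at $\sqrt{1.01\alpha}$. It follows that $d<0.29w_0$.

Let $\sigma_1,\sigma_2$ be the norms of $x^+,x^-$ in $L^2(\mu)$. By Cauchy--Schwarz, $w_0^2(\sigma_1^{-2}+\sigma_2^{-2})\le1$. Thus $\sigma_1w_0\le\sigma_1^2\sigma_2/\sigma\le0.385\sigma^2$, and $d\sigma_1\le0.112\sqrt\alpha$. By \eqref{eq:poinc}, the variance of $(x^+)^2$ is at most $4\sigma_1^2$. Using \eqref{eq:F1} once more, we get
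$$
\alpha^2\le d\,\av{(x^+)^2(u-u_-)}\le d^2\sigma_1^2+2d\sigma_1\omega\le0.24\alpha.
$$
This contradicts $\alpha\ge1/4$.
\end{proof}

The next result is the central step of the continuity argument.

\begin{Proposition}\label{prop:strict}
Let $\epsilon=1$, $\alpha\ge1/4$ and $L\ge L_0$, where $L_0$ is a sufficiently large absolute constant. An extremal with $E\ge0$ is positive.
\end{Proposition}

\begin{proof}
Proposition~\ref{prop:cert}, applied to the mirror image of $\mu$, gives $-B\le B$. So $B\ge0$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:common}
q(x,y)=z(x,y)=0\quad\Longrightarrow\quad (f+yg)^2\le-2\alpha y\ \text{ and }\ y<u_*.
\end{equation}
We have $E_-=g_-^2+L>0$. If $E_+=0$, then $q(L,\cdot)\equiv0$ by \eqref{eq:square}. But $z(L,\cdot)$ has a root $y\ge u_*$ by Lemma~\ref{lem:convex}(b), contrary to \eqref{eq:common}.

Suppose now that $E$ vanishes at an interior point $x$. Then $g'(x)\ne0$, since otherwise $E'(x)=-1$. At this point put
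$$
\kappa=|g'|,\quad \Delta=P/g',\quad y=u+\Delta,\quad \Omega=z_y=\tfrac12g^2+y,\quad \Xi=f+yg-xg.
$$
Then $p=q=0$ at $(x,y)$, and this is a minimum of $q\ge0$. From $q_x=0$ we get $z=0$, so \eqref{eq:common} applies and $y\le0$. The equations $z=0$ and $q_y=0$, together with $\nu=g^2/2-gr$, give
\begin{equation}\label{eq:contact}
Z=\tfrac12\Delta^2-\Delta\Omega,\qquad g(f+yg)=x\Omega-\alpha,\qquad \Omega=gr+Z_u+\Delta.
\end{equation}
By \eqref{eq:qx} and \eqref{eq:square}, the second derivatives at $(x,y)$ are
$$
q_{yy}=2g'^2,\qquad q_{xx}=2\Xi p_x,\qquad q_{xy}=2(\Xi g'-\Omega)=2g'p_x.
$$
The Hessian has nonnegative determinant, so
\begin{equation}\label{eq:hess}
\Omega(\Xi g'-\Omega)\ge0.
\end{equation}

Suppose that $\Delta\Omega\le0$. Then $Z(x)>0$, so $u>u_*$ and $Z_u>0$. If $\Delta>0$, this contradicts the last identity in \eqref{eq:contact}. If $\Delta<0$, then $y$ is the larger root of $z(x,\cdot)$. Lemma~\ref{lem:convex}(b) then gives $y\ge u_*$, contrary to \eqref{eq:common}.

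Hence $\Delta\Omega>0$, and \eqref{eq:hess} becomes
\begin{equation}\label{eq:Xi}
\kappa\Xi\ge|\Omega|.
\end{equation}
Since $g\Xi=-x(g^2/2-y)-\alpha$, we have $\xi:=-x>0$. Also $\kappa^2=g^2+\xi$.\smallskip

\emph{Case 1: $\Delta>0$ and $\Omega>0$.} Put $Y=-y$ and $t=Z_u+2\Delta$. The inequality $D_1\ge0$ reads $\alpha\ge\xi(2Y+t)$. Since $g^2=2\Omega+2Y$, we have $g\Xi=\xi(\Omega+2Y)-\alpha$, and \eqref{eq:Xi} gives
\begin{equation}\label{eq:case1}
g\Omega\le\xi\kappa(\Omega-t)=\xi\kappa(gr-\Delta).
\end{equation}
If $Z_u\le0$, then Lemma~\ref{lem:convex}(c) gives $\xi\kappa\Delta r\le-Z<\Delta\Omega$, contrary to \eqref{eq:case1}. So $Z_u>0$. Consequently
$$
\nu>0,\qquad 2\xi Y\le\alpha,\qquad \xi\kappa>g.
$$
Put $\theta=\xi\Omega/\alpha$. By \eqref{eq:common} and \eqref{eq:contact}, $\alpha^2(1+\theta)^2\le2\alpha Yg^2\le\alpha^2g^2/\xi$. Using also $g^2=2\Omega+2Y$ and $\alpha\le1$, we obtain
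$$
\xi(1+\theta)^2\le g^2\le(1+2\theta)/\xi.
$$
Thus $\xi\le1$ and $(1+\theta)^2(1-\xi^2)\ge\theta^2$. The inequality $\xi\kappa>g$ means that $\xi^3>g^2(1-\xi^2)$. Therefore $\theta<\xi$, that is, $\Omega<\alpha$. By \eqref{eq:case1},
$$
t\le\Omega(1-g/\kappa)\le\Omega\xi/(2g^2)\le\Omega/2.
$$
Since $Z_u<\Omega$, it follows that $Z_u^2-2Z\le t\Omega<\alpha^2/2$. Now average the quadratic lower bound for $Z$ at the point $x$ that is given by Lemma~\ref{lem:convex}(a):
$$
\av Z\ge Z-\tfrac12Z_u^2+\tfrac12\omega^2+\tfrac12(\bar u+\nu)^2\ge\tfrac14\alpha^2+\tfrac12(\bar u^+)^2.
$$
For large $L$ this contradicts Lemma~\ref{lem:convex}(d).\smallskip

\emph{Case 2: $\Delta<0$ and $\Omega<0$.} We have $z(x,y+t)=\Omega t+t^2/2$. Hence Lemma~\ref{lem:convex}(b) shows that $y<u_-$ and that $-Z<\Delta\Omega$ on $[-L,x]$. By Lemma~\ref{lem:convex}(c), $\xi\kappa r<|\Omega|$. So \eqref{eq:Xi} gives $\Xi>\xi r$, which implies
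\begin{equation}\label{eq:case2}
h+\xi m>g|\Delta|>g(u-u_-).
\end{equation}
On the interval where $h\le0$ the function $mw$ is nondecreasing. There the last equation in \eqref{eq:flux} gives
\begin{equation}\label{eq:left}
h-xm\le m(u-u_-).
\end{equation}
Since $m<g$, we conclude that $h(x)>0$. Let $x_0<x$ be the zero of $h$. Then \eqref{eq:left} at $x_0$ gives $u(x_0)-u_-\ge|x_0|>\xi$.

We claim that $k:=h/m\le g^2$ on $[-L,L]$. Note that $g^2\ge x$ everywhere. At an interior point where $k>g^2$ we have
$$
k'=\tau+\frac{k(k-x)}\tau\ge2\sqrt{k(k-x)}>2g\sqrt{g^2-x}\ge(g^2)'.
$$
So the inequality $k>g^2$ would persist up to $L$, where $k=L\le g^2$. This proves the claim.

At a point $t\in(x_0,x)$, the claim and \eqref{eq:M} give $M\ge g(h+|t|m)\ge(g^2-t)h/g$. Since $E\ge0$, we have $P^2\ge M^2/(g^2-t)\ge Mh/g$. Hence
$$
gP\,(u-h/g)'=P^2-Mh/g\ge0\quad\text{on }(x_0,x).
$$
At $x$ this gives $h\le g(u-u(x_0))\le g(u-u_--\xi)$, which contradicts \eqref{eq:case2}.
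\end{proof}

\section{Construction of positive extremals}\label{sec:constr}

\subsection{The starting solution}

\begin{Lemma}\label{lem:start}
For each $b\in(0,1)$ there is a positive extremal with $\epsilon=0$ and $\alpha=b$, on some interval $[-L,L]$. Moreover, $L\to\infty$ as $b\to1$.
\end{Lemma}

\begin{proof}
We take $a=0$, $\nu=1/2$ and $Z=u$, so that $m^2=1+r^2$. We solve \eqref{eq:ode} from
$$
x=u=h=0,\qquad P=\sqrt b,\qquad r=r_0\in(0,\sqrt b\,],\qquad w=1.
$$
Put $\zeta=Pr$ and $D_2=x\zeta-u$. By \eqref{eq:ode} and \eqref{eq:flux},
\begin{equation}\label{eq:shoot}
\tau=\zeta/r^2,\qquad r'/r=mD/\zeta,\qquad \zeta'=D_2/\tau,\qquad (D_2w)'=w\tau(r^2-1).
\end{equation}
As long as $D\le0$, we therefore have $r\le r_0<1$, and $D_2<0$ for $x>0$.

Let $\mathcal S$ be the set of $r_0<\sqrt b$ for which $D$ has a first positive zero $x_1$, with $P,r>0$ on $[0,x_1]$. For such $r_0$ we have $D'(0)<0$, so $\tau(x_1)\le1$. If $\tau(x_1)=1$, then $(Dw)''=-mw\tau'>0$ at $x_1$, which is impossible because $D<0$ before $x_1$. So the zero is simple, and $\mathcal S$ is open.

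For $r_0=\sqrt b$ we have $\tau(0)=1$, $D=O(x^3)$ and $\zeta'=(b-1)x+O(x^3)$. Hence $\tau<1$ and $D>0$ for small $x>0$. Thus slightly smaller values of $r_0$ belong to $\mathcal S$.

With $u$ as the variable, the equations for $(x,h,r)$ are regular at $r=0$, where they have the solution $x=0$, $h=u$. So, for small $r_0$, the quantity $k-x=-D/m$ exceeds $1/2$ before $D$ returns to zero. After that, $(k-x)'\ge2\sqrt{k(k-x)}-1>0$. Therefore $r_*=\inf\mathcal S$ is positive, and $r_*\notin\mathcal S$.

Let $r_0\in\mathcal S$ tend to $r_*$. There are fixed $x_0,c>0$ such that $x_1>x_0$ and, by \eqref{eq:shoot}, $D_2\le-c$ on $[x_0,x_1]$. On this interval $m$ decreases, $1\le m\le\sqrt2$, and $h\ge xm$ with equality at $x_1$. Hence
$$
|D(x)|\le\sqrt2\,(x_1-x),\qquad u(x_1)-u(x)\le h(x_1)-h(x)\le\sqrt2\,(x_1-x).
$$
By Cauchy--Schwarz,
$$
\zeta(x)\ge c\int_x^{x_1}\frac{dt}\tau\ge\frac c{\sqrt2}\,(x_1-x).
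$$
Since $\zeta\le1$, the points $x_1$ are bounded. By \eqref{eq:shoot}, $r'/r$ is bounded, so $r$ stays away from zero. Since $\dot\zeta=rD_2$, the value of $s$ at $x_1$ is bounded as well.

We may thus pass to the limit. The solution with $r_0=r_*$ reaches a point $x=L>0$ at which $D=0$, and $P>0$ before that point. Since $r_*\notin\mathcal S$, we must have $P=0$ there. Extending $x,u,h$ as odd and $m,P$ as even functions of $s$ gives an extremal. By Lemma~\ref{lem:string}, $\alpha=b$.

At the endpoints $E=g^2>0$. At an interior zero of $E$, put $y=u+P/g'$. Then $p=q=0$, so $2xz=(f+yg)^2+b>0$. By \eqref{eq:qx} and \eqref{eq:square}, $E'(y-u)^2=-2z$. Hence $xE'<0$ at every zero of $E$. The first zero would then be positive and the last one negative. So $E>0$.

Finally, $\av{(1-\tau)^2}=1-2\sigma^2+\alpha\le1-b$. Every weak limit of $\mu$ as $b\to1$ therefore satisfies $\av{xF}=\av{F'}$ for $F\in C_0^\infty$, and so is the standard Gaussian. Hence $L\to\infty$.
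\end{proof}

\subsection{Perturbation of positive extremals}

\begin{Proposition}\label{prop:open}
Fix $L>1$ and a positive extremal on $[-L,L]$.
\begin{enumerate}
\item[(a)] If $\epsilon=0$, there are nearby positive extremals for all small $\epsilon>0$.
\item[(b)] If $\epsilon=1$, there are nearby positive extremals with $\epsilon=1$ for all nearby values of $\alpha$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The solutions of \eqref{eq:ode} that satisfy the conditions at $s=0$ are parametrized by $u_-,Z_-,m_-$ and $a$. Consider the smooth map
$$
(u_-,Z_-,m_-,S,a)\mapsto(x-L,P,D,D_1)|_{s=S}.
$$
We show that the kernel of its differential is one-dimensional if $\epsilon=0$, and that it contains no nonzero vector with $\delta a=0$ if $\epsilon=1$. Both claims then follow from the implicit function theorem.

Take a vector in the kernel, and let $\delta$ denote the induced variations at fixed $x$, with the mass of $\mu$ kept equal to one. The variation of $x$ at fixed $s/S$ vanishes to second order at both endpoints. Hence $\delta P=O(P)$, and $\delta\mu$ has a bounded density with respect to $\mu$. The functions $\delta u,\delta h,\delta v$ are $C^1$, their derivatives vanish at $\pm L$, and they satisfy the linearizations of \eqref{eq:first} and \eqref{eq:weak}. If $\epsilon=0$, the choice $\phi=1$ gives $\delta a=0$. So we may assume $\delta a=0$ in both cases.

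Averaging the linearization of \eqref{eq:first} and using \eqref{eq:weak} gives $\delta b=0$. Thus $(\delta u,\delta h,\delta v)$ is a solution $(\tilde u,\tilde h,\tilde v)$ of
\begin{equation}\label{eq:lin}
h'\tilde h'-u'\tilde v'-v'\tilde u'=h\tilde h-x\tilde v-(xW'(u)-a)\tilde u\quad\text{on }[-L,L].
\end{equation}
Write $\tilde h=\phi+g\tilde u$ and $\tilde v=\lambda+\frac12g^2\tilde u$. By \eqref{eq:M}, equation \eqref{eq:lin} says that $w(m\phi-\lambda)$ is constant and vanishes at the endpoints. So it is equivalent to $\lambda=m\phi$. In particular, with $U=\delta u$ and $F=\delta h-gU$,
\begin{equation}\label{eq:dv}
\delta v=mF+\tfrac12g^2U.
\end{equation}

For any solution of \eqref{eq:lin}, test the linearizations of the three equations \eqref{eq:weak} with $-\tilde v$, $\tilde h$ and $-\tilde u$, and add. The terms containing $\delta\mu$ cancel, and we get
$$
\av{\delta h'\,\tilde h'-\delta u'\,\tilde v'-\delta v'\,\tilde u'-\delta h\,\tilde h+\epsilon x\,\delta u\,\tilde u}=0.
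$$
In the new variables this reads
$$
\av{F'\phi'-F\phi}+\mathcal C(F,\tilde u)+\mathcal C(\phi,U)-\av{EU\tilde u}=0,
$$
where $\mathcal C(\phi,U)=\av{U(g'\phi'-g\phi)+U'(g\phi'-(m\phi)')}$.

Choose $c\in\R$ so that $G=F+cg$ has mean zero, and take $\phi=F$ and $\tilde u=2c-U$. Since $\av{g'^2-g^2+E}=0$, the result is
$$
\av{G'^2-G^2}+\av{E(U-c)^2}=0.
$$
By Lemma~\ref{lem:string} and $E>0$, we get $\delta u=c$ and $\delta h=G=\theta h$ for some constant $\theta$. Then $\delta\tau=0$. Since $\tau$ determines $\mu$, also $\delta\mu=0$.

Let $\epsilon=0$. Adding a constant to $u$, with $Z$ fixed, is a symmetry of the problem. Modulo this direction we may assume $c=0$. By \eqref{eq:weak}, $\delta v$ is constant, and by \eqref{eq:dv} it equals $\theta mh$. Since $h$ changes sign, $\theta=0$.

Let $\epsilon=1$. Then \eqref{eq:weak} gives $\delta\nu=c$, so $\delta Z-2cu$ is constant. The function $J=Prw=w\tau(m^2-2\nu)$ satisfies
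$$
J'=-Z\rho,\qquad \delta J=2w\tau(\theta m^2-c),\qquad (\delta J)'=-\rho\,\delta Z.
$$
If $\theta=0$ and $c\ne0$, then $(w\tau)'/\rho=u+\mathrm{const}$ is increasing. This is impossible, because $w\tau$ is positive inside and vanishes at both endpoints.

If $\theta\ne0$, put $\nu_0=c/(2\theta)$. Then
$$
\widehat J=J-\frac{\delta J}{2\theta}=-2w\tau(\nu-\nu_0),\qquad \widehat J\,'=-\widehat Z\rho,\qquad \widehat Z=Z-2\nu_0u+\mathrm{const}.
$$
If $\nu-\nu_0$ changed sign, $\widehat Z$ would take the signs $-,+,-$ in this order, contrary to its convexity in $u$. Suppose that $\nu\le\nu_0$. Then $\widehat J\ge0$, so $\widehat Z_-\le0\le\widehat Z_+$. With $\hat u=u-\nu_0$ we obtain
\begin{equation}\label{eq:noh}
0\le\widehat Z_+-\widehat Z_-\le\tfrac12(\hat u_+^2-\hat u_-^2),\qquad
\max|\hat u|=\hat u_+=\nu_+-\nu_0+\frac\alpha L\le\frac\alpha L.
\end{equation}
This contradicts $\alpha=\av{x\hat u}\le\max|\hat u|$. The case $\nu\ge\nu_0$ is the same with the endpoints interchanged. Hence $\theta=c=0$.

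In both cases $\delta u$, $\delta h$ and, by \eqref{eq:dv}, $\delta v$ vanish. So the initial data do not vary, and $\delta S=0$ because $\dot P(S)\ne0$.
\end{proof}

\subsection{The method of continuity}

\begin{Proposition}\label{prop:exist}
For every $\alpha_0\in[1/4,1)$ there are arbitrarily large $L$ for which $[-L,L]$ carries a positive extremal with $\epsilon=1$ and $\alpha=\alpha_0$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:start} and Proposition~\ref{prop:open}(a), there are arbitrarily large $L\ge L_0$ that admit a positive extremal with some $\epsilon>0$ and with polarizability $\alpha_1>\alpha_0$. Add $(1-\epsilon)/(2\epsilon)$ to $u$, divide $h,m,P$ by $\sqrt\epsilon$, divide $Z,\nu,a$ by $\epsilon$, and multiply $s$ by $\sqrt\epsilon$. This produces a positive extremal with $\epsilon=1$ and with the same string.

Let $\mathcal A$ be the set of $\alpha\in[1/4,\alpha_1)$ that are attained by positive extremals on $[-L,L]$ with $\epsilon=1$. By Proposition~\ref{prop:open}(b), $\mathcal A$ is nonempty and relatively open. By Proposition~\ref{prop:compact} in the appendix and Proposition~\ref{prop:strict}, it is relatively closed. Hence $\alpha_0\in\mathcal A$.
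\end{proof}

\section{Proof of Theorem~\ref{thm:1}: Part II}\label{sec:partII}

Let $X$ be a bounded dipole with $1/4<\alpha<1$. Proposition~\ref{prop:exist} gives a positive extremal with $\epsilon=1$, $a=\alpha$ and $L\ge\sup|X|$. By \eqref{eq:square}, its functions $f,g,K$ satisfy \eqref{eq:cert}. Applying Proposition~\ref{prop:cert} to $X$ and to $-X$, we obtain $|B|\le b$.

By Lemma~\ref{lem:string}, $b$ is the coefficient $B$ of the string of this extremal. So $b\le B_*$ by Lemma~\ref{lem:smooth}. Together with Section~\ref{sec:partI}, this proves Theorem~\ref{thm:1}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Apply the preceding argument to the bounded dipoles of Lemma~\ref{lem:trunc}, for which $1/4<\alpha_k<1$ when $k$ is large. The resulting strings have the coefficients $\alpha_k$ and $b_k\ge|B_k|$. For each of them, the function $h$ gives equality in \eqref{eq:poinc}, and $h'$ vanishes at the endpoints. Lemma~\ref{lem:smooth} and a diagonal choice complete the proof.
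\end{proof}

\begin{Remark}{\rm
The proof shows that every positive extremal with $\epsilon=1$ is a global maximizer of $B$ for its values of $\alpha$ and $L$. It also shows that $B_*$ is the supremum of $b$ over these solutions of \eqref{eq:ode} and \eqref{eq:bc}.}
\end{Remark}

\appendix

\section{Compactness of positive extremals}

\begin{Proposition}\label{prop:compact}
Let $L\ge L_0$, and let $\alpha_1$ be the polarizability of a string supported in $[-L,L]$. Consider a sequence of positive extremals on $[-L,L]$ with $\epsilon=1$, whose polarizabilities lie in a compact subset of $[1/4,\alpha_1)$. Then a subsequence converges to an extremal with $E\ge0$.
\end{Proposition}

\begin{proof}
The constants $c,C>0$ below are uniform along the sequence.\smallskip

\emph{Step 1: upper bounds.} Put $\Lambda^2=1+\bar u^+$. By Lemma~\ref{lem:convex}(d), $\bar u\ge-C$ and
$$
\av{g^2\tau^2}=\av{(h'+P)^2}\le4\av{P^2}+4\av{xv}\le C\Lambda^2.
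$$
Since $\av{\tau^2}\ge1/4$ and $|g'|\le g+\sqrt L$, we get $g\le C\Lambda$. We have $m\le g$ and $|\nu|\le g^2/2$. So \eqref{eq:bc} and monotonicity give $|h|\le C\Lambda$ and $|u|,|Z_u|\le C\Lambda^2$.

At the point where $u=\bar u$ we have $|Z|\le|\av Z|+\omega\max|Z_u|\le C\Lambda^2$. The functions $F=f+\bar ug$ and $G=z(\cdot,\bar u)$ equal $h$ and $Z$ at that point, and they satisfy
$$
F'^2\le F^2+C\Lambda^2+2L|G|,\qquad G'=gF'.
$$
Gronwall's inequality for $F^2+|G|+\Lambda^2$ gives $|F|\le C\Lambda$.

If $\bar u$ is large, then $g_+^2\ge2\nu_+\ge2\bar u-2$, and hence $g\ge c\Lambda$ everywhere. Apply Proposition~\ref{prop:cert} to the string with polarizability $\alpha_1$. The number called $c$ there equals $\bar u+O(1)$, and its product with $\alpha_1-\alpha$ is at most $3$. So $\bar u\le C$. Consequently all unknowns in \eqref{eq:ode} are bounded, and $f,g,K$ are bounded in $C^1$.\smallskip

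\emph{Step 2: a lower bound for $P$.} By Lemma~\ref{lem:theta}, $\Theta\ge c$. Equation \eqref{eq:first} at $-L$ gives $2L|Z_-|\ge\Theta-2(u_*-u_-)$, and Lemma~\ref{lem:convex}(a) gives $\min Z\le-(u_*-u_-)^2/8$. Hence $\min Z\le-2c_0$ for a uniform $c_0>0$. By convexity, $|Z_u|\ge c$ wherever $Z\ge-c_0$.

Fix a small $c_1\in(0,c_0)$, and let $x_1$ be the first point at which $Z\le-c_1$. At points where $Z_u>0$ and $|Z|\le c_1$, we have $|u-u_*|\le Cc_1$, and so $P^2\ge\Theta-Cc_1\ge c$. In particular, $Z_+\ge c_1$.

Suppose that $Z(x)\le-c_1$, and fix $y=u(x)$. By \eqref{eq:qx} and $p^2\le q$, we have $q_x\ge c_1-C\sqrt q$ in a neighborhood of $x$ of fixed size. Since $q\ge0$, this gives $P(x)^2=q(x,y)\ge c(L+x)$. In the same way, $P^2\ge c(L-x)$ where $Z\ge c_1$. Thus
\begin{equation}\label{eq:Plow}
P^2\ge c(L^2-x^2)\quad\text{on }[x_1,L].
\end{equation}

From $\alpha=\int w\,du$ we get $w(0)\ge2c_2$ for a uniform $c_2>0$. Since $|w(x)-w(0)|\le|x|$, we have $w\ge c_2$ on $[-c_2,c_2]$. By $u'=w/\rho$ and Cauchy--Schwarz, $u$ increases by at least $c_2^3/4$ on $[-c_2,-c_2/2]$. On the other hand, $u(x_1)-u_-\le Cc_1$. We may therefore fix $c_1$ so small that $x_1\le-c_2/2$.\smallskip

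\emph{Step 3: a lower bound for $r$ on $[x_1,L]$.} The function $J=Prw$ satisfies $J'/J=-Z/P^2$ and $u'=wP^2/J$. On $[0,c_2]$ both $P$ and $w$ are bounded below, and $u$ is bounded. Hence $J(0)\ge c$, and so $(rw)(0)\ge c$. Next,
$$
(\log rw)'=-\frac{M}{P^2}\,u'+\frac{h-xg}P.
$$
We have $2M=q_y(x,u)$ and $q_y(\pm L,y)=2E_\pm(y-u_\pm)$, and $q_{xy}$ is bounded. Therefore $-C(L+x)\le M\le C(L-x)$. By \eqref{eq:Plow}, $(\log rw)'$ is at least $-C(u'+1/P)$ on $[0,L)$ and at most $C(u'+1/P)$ on $(x_1,0]$. These bounds have uniformly bounded integrals. Since $w\le1$, we obtain $r\ge c$ on $[x_1,L]$.\smallskip

\emph{Step 4: the left endpoint.} Suppose that $x_1>-L$, so that $Z_u\le-c$ on $[-L,x_1]$. Put $\Gamma=g^2/2+u=gr+Z_u$. Then
$$
\dot M=P\big(\tau(gm-x)-\Gamma\big)-(h-xg)M,\qquad g\dot r=-mM-rD_1.
$$
We claim that $M<0$ implies $\Gamma>0$ when $x\le0$. Otherwise, go back to the preceding zero of $M$, which exists because $M_-=0$. On the interval in between, $g$ and $u$ increase, so $\Gamma\le0$ there. Then $\dot M\ge-(h-xg)M$, which gives $M\ge0$. This is a contradiction.

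Thus $r$ can increase only at points where $gr>-Z_u\ge c$. Since $r(x_1)\ge c$, we get $r\ge c$ on $[-L,x_1]$. Lemma~\ref{lem:convex}(c) now gives
$$
|Z'|=|Z_u|\,\frac{Pr}{r^2}\le C|Z|\quad\text{on }[-L,x_1].
$$
By Gronwall's inequality, $Z_-\le-c$. This bound also holds if $x_1=-L$. By the argument of Step~2, \eqref{eq:Plow} then holds on all of $[-L,L]$, and $S=\int dx/P\le C$.\smallskip

\emph{Step 5: the limit.} The solutions remain in a compact subset of $\{r>0\}$. So a subsequence converges to a solution of \eqref{eq:ode} that satisfies \eqref{eq:bc}, with $m\ge0$ and with $P>0$ in the interior.

If $m$ vanished at some point, then $h$ would vanish there too, because $D=0$ at the endpoints and at interior minima of $m$. The equations for $(h,m)$ are linear, so this would give $m\equiv0$ and $\nu<0$. Then \eqref{eq:noh}, with $\nu_0=0$ and $\widehat Z=Z$, would give $\max|u|\le\alpha/L$. But $\max|u|\ge\alpha$ along the sequence. Hence $m>0$ and the limit is an extremal. By continuity, it satisfies $E\ge0$.
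\end{proof}

\end{document}
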